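\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vol}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Random sequential nearest-neighbor coloring\\ on transitive graphs and in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give independent arrival times to the vertices of a graph, and join each vertex to the closest vertex that arrived before it. Basdevant and Singh described the resulting genealogical forest on regular trees. They predicted that their description extends to transitive graphs of exponential growth and to hyperbolic space. We prove the whole description in $\Hy^m$ and on every Gromov-hyperbolic transitive graph of exponential growth. On an arbitrary transitive graph, we show that all components are one-ended. There are infinitely many components on every nonamenable Cayley graph, and on every transitive graph, amenable or not, whose exponential growth is sufficiently regular. Under polynomial growth there is only one. For amenable graphs of irregular exponential growth, the number of components remains open.
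\end{abstract}

\section{Introduction}

Let the vertices of a graph arrive in random order, and let each newcomer copy the color of the closest vertex already present. Recording who copied whom produces a random forest, whose components are the sets of vertices forced to share a color. We study how the geometry of the underlying space determines the shape of this forest.

\medskip

In Euclidean space, this construction gives the on-line nearest-neighbor graph \cite{PW}. The colorings that it induces were studied in \cite{Preater,Aldous,BBCS}, and Aldous \cite{Aldous} showed that ancestral lines in the plane coalesce. On $\Z$, with a deterministic rule for ties, Huang \cite{Huang} recently proved that the forest is a single one-ended tree.

\medskip

Basdevant and Singh \cite[Theorem 1]{BS} found the opposite behavior on regular trees of degree at least three. There, the number of components meeting a large sphere is proportional to its size, and all components are one-ended. Each component converges to a boundary point, and these points are distinct and dense. In \cite[Remark 2]{BS}, they predict the same picture for transitive graphs of exponential growth and for hyperbolic space, the latter being announced as work in progress. They also note that Aldous's argument can be adapted to $\Z^d$. To our knowledge, regular trees are the only spaces on which the forest was known to be disconnected.

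\subsection{Main results}

Throughout, $G$ is an infinite, connected, locally finite, vertex-transitive graph, with vertex set $X$, distance $d$ and a fixed vertex $o$. We write $B(x,r)$ and $S(x,r)$ for closed balls and spheres, $|A|$ for the cardinality of $A$, and
\[
\vol(r):=|B(o,r)|,\qquad \Delta:=\vol(1),\qquad h:=\lim_{r\to\infty}\frac{\log \vol(r)}{r}.
\]
Since $\vol(r+s)\le\vol(r)\vol(s)$ for integers $r,s$, the limit exists and $e^{hr}\le \vol(r)\le\Delta^r$ for integer $r$. Exponential growth means that $h>0$.

The arrival times $(\tau_v)_{v\in X}$ are i.i.d.\ and uniform on $(0,1)$. The \emph{parent} $p(v)$ of $v$ is chosen uniformly among the closest vertices $w$ with $\tau_w<\tau_v$. The \emph{genealogical graph} $\G$ has edges $(v,p(v))$. We let $\Gamma(v)=(v,p(v),p^{(2)}(v),\dots)$ be the ancestral path of $v$, and $D(v)=\{w: v\in\Gamma(w)\}$ its set of descendants. We write $x\leftrightarrow y$ if $x$ and $y$ lie in the same component, and $N(A)$ for the number of components meeting $A$.

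\subsubsection{The genealogical graph of a transitive graph}

The graph $G$ is \emph{unimodular} if it satisfies the mass-transport principle: $\sum_y F(o,y)=\sum_x F(x,o)$ for every $F\ge0$ invariant under $\Aut(G)$. This holds for all Cayley graphs and all amenable transitive graphs \cite{BLPS,SW}. The group $\Aut(G)$ is \emph{amenable} if it preserves a finitely additive probability measure on $X$. We denote by $\rho$ the spectral radius of the simple random walk, so that $G$ is nonamenable if and only if $\rho<1$.

Starting from $o$, make two independent jumps, each to a uniform vertex within distance $r$ of the current one, and call $Y_r$ the final position. We say that $G$ is \emph{spreading} if there are $\alpha,c>0$ and $0\le\theta<1/2$ such that, for all large $r$,
\begin{equation}\label{eq:spread}
\P(Y_r\notin A)\ge c\,r^{-\theta}\qquad\text{whenever } |A|\le e^{\alpha r}\vol(r).
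\end{equation}
Taking $A=B(o,2r)$ shows that this forces $h>0$.

\begin{theorem}[\textbf{Transitive graphs}]\label{thm:graphs}
Let $G$ be as above.
\begin{enumerate}
\item Almost surely, every component of $\G$ is an infinite one-ended tree. For all $t\in(0,1)$ and $q\ge1$, we have $\E[\,|D(v)|^q\mid\tau_v=t]<\infty$. If $G$ is unimodular, then
\[
\E[\,|D(v)|\mid\tau_v=t]=1/t .
\]
\item If $\Aut(G)$ is nonamenable, then $\G$ a.s.\ has infinitely many components. If $G$ is unimodular and nonamenable, for instance any Cayley graph of a nonamenable group, then
\[
\liminf_{n\to\infty} N(B(o,n))^{1/n}\ge\rho^{-2}>1\qquad\text{a.s.}
\]
\item If $G$ is spreading, then $\P(x\leftrightarrow y)\to0$ as $d(x,y)\to\infty$, and $\G$ a.s.\ has infinitely many components. This applies whenever, for some $C>0$ and $0\le\theta<1/2$,
\begin{equation}\label{eq:growth}
\vol(r)^2\le C r^{\theta}\,\vol(2r)\qquad\text{for all integers } r\ge1 .
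\end{equation}
\item If $G$ has polynomial growth, then $\G$ is a.s.\ connected.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition \eqref{eq:growth} holds when $\vol(r)\le Ce^{hr}$. An amenable example is the lamplighter group $\Z/2\Z\wr\Z$ with switch-walk-switch generators, for which $2^r\le\vol(r)\le32\cdot2^r$ (see \cite[Lemma 2.1]{Fujiwara}). Moreover, the strong product of a spreading graph with any transitive graph is spreading (Lemma~\ref{lem:suff}).
\item We do not settle the prediction of \cite{BS} in full. Item 1 holds with no hypothesis. The number of components, however, remains unknown for a graph of exponential growth that has an amenable automorphism group and is neither spreading nor hyperbolic. Exponential growth alone gives \eqref{eq:spread} with $e^{-o(r)}$ in place of $cr^{-\theta}$, and we do not know whether \eqref{eq:spread} can fail when $h>0$. Remark~\ref{rem:ultra} shows that a complete solution must use more than the volume of balls. We obtain a positive density of components on spheres only in the hyperbolic case.
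\end{enumerate}
\end{remark}

\subsubsection{Hyperbolic graphs and hyperbolic space}

Statements about directions require a boundary. Recall the Gromov product
\[
(y|z)_x:=\tfrac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr).
\]
The space is \emph{hyperbolic} if there is $\delta\ge0$ such that
\begin{equation}\label{eq:hyp}
(y|z)_x\ge\min\{(y|w)_x,(w|z)_x\}-\delta\qquad\text{for all }x,y,z,w .
\end{equation}
A sequence $(y_i)$ converges to a point of the boundary $\partial X$ if $(y_i|y_j)_o\to\infty$. Two such sequences have the same limit if $(y_i|y'_j)_o\to\infty$. The boundary is compact and metrizable \cite[III.H.3]{BH}.

We also consider the real hyperbolic space $X=\Hy^m$, $m\ge2$. There, $|A|$ denotes volume and $h=m-1$. The vertices of $\G$ are the points of a Poisson process of unit intensity, carrying i.i.d.\ uniform arrival times, and the parent of a point is the closest earlier point. This is the genealogy of the Poissonian coloring at time $1$.

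\begin{theorem}[\textbf{Hyperbolic spaces}]\label{thm:hyp}
Let $X$ be a hyperbolic transitive graph of exponential growth, or let $X=\Hy^m$. The following hold almost surely.
\begin{enumerate}
\item There are infinitely many components. More precisely, for a constant $c=c(X)>0$,
\[
\liminf_{n\to\infty}\frac{N(S(o,n))}{|S(o,n)|}\ge c\ \text{ on a graph},\qquad
\liminf_{n\to\infty}\frac{N(B(o,n))}{|B(o,n)|}\ge c\ \text{ in }\Hy^m .
\]
\item Every component is an infinite one-ended tree, and the number of descendants of a vertex has finite mean given its arrival time $t$. In $\Hy^m$, this (Palm) mean equals $1/t$.
\item All ancestral paths in a given component converge to the same point of $\partial X$, called its \emph{direction}. Moreover, $d(v,p^{(k)}(v))\sim k^2/(2h)$ for every vertex $v$.
\item The directions of the components are dense in $\partial X$.
\item Distinct components have distinct directions.
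\end{enumerate}
\end{theorem}

On a regular tree, these are the five items of \cite[Theorem 1]{BS}.

\subsection*{Outline of the paper}

Section~\ref{s:process} sets up the ancestral process, following \cite{BS}, and gives two general criteria for the coalescence of two paths. Theorem~\ref{thm:graphs} is proved in Section~\ref{s:graphs} and Theorem~\ref{thm:hyp} in Section~\ref{s:hyp}. The main difficulty is that an ancestral path avoids the region it has already explored. On a tree, an unexplored subtree always lies ahead of the path, and the proofs in \cite{BS} rest on this fact. We use only estimates on the volume of the explored region, which hold whatever its shape.

\section{The ancestral process}\label{s:process}

\subsection{Construction}

The exploration of \cite[Section 2]{BS} makes sense on any graph. Attach to each vertex $w$ a list of all vertices by increasing distance from $w$, in uniformly random order within each sphere. The lists are independent of one another and of the arrival times. Then $p(w)$ is the first vertex in the list of $w$ that arrived before $w$.

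Fix a starting point $x$ and, for $k\ge0$, set
\[
V_k:=p^{(k)}(x),\qquad T_k:=\tau_{V_k},\qquad R_{k+1}:=d(V_k,V_{k+1}),\qquad U_{k+1}:=T_{k+1}/T_k .
\]
Let $W_0:=\{x\}$, and let $W_{k+1}$ be the union of $W_k$ and of the list of $V_k$ up to and including $V_{k+1}$. We call the vertices of $W_k$ \emph{examined}. None of them arrived before $T_k$, and
\begin{equation}\label{eq:balls}
B(V_k,R_{k+1}-1)\subset W_{k+1}\subset W_k\cup B(V_k,R_{k+1}).
\end{equation}
Let $\F_k:=\sigma(V_i,T_i,W_i: i\le k)$. For $t\in(0,1)$, put
\[
\kappa(t):=\min\{k:T_k\le t\},\qquad p_t(x):=V_{\kappa(t)},\qquad W(t):=W_{\kappa(t)},\qquad L(t):=d(x,p_t(x)).
\]
Thus $x\leftrightarrow y$ if and only if $p_t(x)=p_t(y)$ for all small $t$. Primes will refer to the process started from a second point $y$.

In $\Hy^m$, we start from a deterministic location $x$ with an independent uniform time $T_0$, and we let $W_{k+1}:=W_k\cup B(V_k,R_{k+1})$. The location $x$ is only a starting point and is never used as a parent. Almost surely, every Poisson point is the parent of some $x$ in a fixed countable dense set. Hence almost sure statements about these paths apply to all ancestral paths.

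\subsection{Preliminary estimates}

\begin{lemma}\label{lem:step}
Conditionally on $\F_k$, the following hold.
\begin{enumerate}
\item[(i)] $U_{k+1}$ is uniform on $(0,1)$ and independent of $(V_{k+1},W_{k+1})$.
\item[(ii)] $I_{k+1}:=|W_{k+1}\setminus W_k|$ is geometric (exponential in $\Hy^m$) with parameter $T_k$.
\item[(iii)] $V_{k+1}\in A$ with probability at most $T_k|A|$, for any $\F_k$-measurable set $A$.
\item[(iv)] On a graph, if $z\in B(V_k,r)\setminus W_k$, then $V_{k+1}=z$ with probability at least $T_k(1-T_k)^{\vol(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\F_k$, the arrival times outside $W_k$ are i.i.d.\ uniform, and the list of $V_k$ is independent of them. The vertex $V_{k+1}$ is the first vertex of this list that lies outside $W_k$ and arrived before $T_k$. All four claims follow. In $\Hy^m$, use instead that the points earlier than $T_k$ form a Poisson process of intensity $T_k$ on the complement of $W_k$, with times uniform on $(0,T_k)$.
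\end{proof}

By (i), the variables $-\log T_k$ are the points of a Poisson process of rate one. So $\kappa(t)$ is Poisson with mean $\log(1/t)$ and, for each $\eps>0$, there are $C,c>0$ with
\begin{equation}\label{eq:LD}
\P(|\log T_k+k|>\eps k)\le Ce^{-ck}.
\end{equation}
On a graph, let $\zeta_1=\tau_x,\zeta_2,\dots$ be the arrival times in the order in which they are first examined. This is an i.i.d.\ uniform sequence, with lower records $T_k$ and record times $|W_k|$. In particular, $|W(t)|$ is geometric with parameter $t$.

\begin{lemma}\label{lem:Z}
Let $Z_k:=T_{k-1}|W_k|$. Then $\sup_{k\ge1}\E[Z_k^q]<\infty$ for every $q\ge1$.
\end{lemma}

\begin{proof}
We have $Z_k\le1+\sum_{i=1}^k(T_{i-1}I_i)\,U_i\cdots U_{k-1}$. By Lemma~\ref{lem:step}, $\P(T_{i-1}I_i>u)\le e^{1-u}$, and $T_{i-1}I_i$ is independent of $U_i,\dots,U_{k-1}$. Since $\|U_i\|_q<1$, Minkowski's inequality bounds $\|Z_k\|_q$ by a convergent geometric series.
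\end{proof}

\subsection{Two ancestral paths}

In this subsection, we work on a graph. The first lemma says that paths which never coalesce must separate faster than the typical jump length.

\begin{lemma}\label{lem:separate}
Almost surely on $\{x\not\leftrightarrow y\}$, we have $t\,\vol\bigl(d(p_t(x),p_t(y))\bigr)\to\infty$ as $t=2^{-n}\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal H_t$ be generated by the two ancestral processes, stopped at $p_t(x)$ and $p_t(y)$, and let $\ell_t:=d(p_t(x),p_t(y))$. All other examined vertices arrived after $t$. Given $\mathcal H_t$, the unexamined vertices have i.i.d.\ uniform times. Suppose that the two positions differ, and let $u$ be the later one. If no unexamined vertex of $B(u,\ell_t)$ arrives by time $t$, then the parent of $u$ is the other position. Hence
\[
\P(x\leftrightarrow y\mid\mathcal H_t)\ge(1-t)^{\vol(\ell_t)} .
\]
By L\'evy's zero--one law, the left-hand side tends to $0$ a.s.\ on $\{x\not\leftrightarrow y\}$.
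\end{proof}

The second lemma compares two paths with two independent ones. It is based on the joint exploration of \cite[Section 3.3]{BS}.

\begin{lemma}\label{lem:indep}
Let $x\ne y$. Build $(V_k,T_k,W_k)$ from $x$ and $(V'_k,T'_k,W'_k)$ from $y$, using two independent copies $\omega,\omega'$ of the arrival times and lists. Then
\[
\P(x\leftrightarrow y)\le\sum_{k\ge0}\Bigl(\P\bigl(V'_k\in W(T'_k)\bigr)+\P\bigl(V_k\in W'(T_k)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Explore $\Gamma(x)$ and $\Gamma(y)$ jointly. At each step, replace the later of the two current positions by its parent, and stop if the positions coincide. The exploration stops if and only if $x\leftrightarrow y$. The times of the successive moving vertices decrease, and every examined vertex other than the current positions is later than both of them.

When a time or a list is needed for the first time, read it from $\omega$ if it is needed by the path of $x$, and from $\omega'$ otherwise. No variable is read twice, so this produces an exploration with the correct law.

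Assume that none of the events in the statement occurs. We show by induction that the current positions are always of the form $V_i\neq V'_j$, with times $T_i,T'_j$ and examined set $W_i\cup W'_j$. Say $T_i>T'_j$. Then $W_{i+1}\subset W(T'_j)$, so $V'_j\notin W_{i+1}$. Also $W'_j\subset W'(T_{i+1})$, because $j=0$ or $T'_{j-1}>T_i>T_{i+1}$. So $V_{i+1}\notin W'_j$.

Now read the list of $V_i$ from $\omega$. A vertex preceding $V_{i+1}$ in this list is either new, and then receives from $\omega$ a time larger than $T_i$, or already examined and different from $V'_j$. In both cases it is rejected. The vertex $V_{i+1}$ is new and receives the time $T_{i+1}$. Thus the next positions are $V_{i+1}\ne V'_j$, and the exploration never stops.
\end{proof}

\section{Study of $\G$ on transitive graphs}\label{s:graphs}

\subsection{Proof of Theorem \ref{thm:graphs}, Item 1}

As in \cite[Section 3.4]{BS}, the idea is to extract disjoint empty balls from an ancestral path. Projecting the path to the real line makes this possible on any graph.

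\begin{lemma}\label{lem:L}
For all $t\in(0,1)$ and $q\ge1$, we have $\E[\vol(L(t))^q]<\infty$.
\end{lemma}

\begin{proof}
For $k<\kappa(t)$, consider the closed interval with center $d(x,V_k)$ and radius $R_{k+1}$. These intervals cover $[0,L(t)]$ when $L(t)>0$. By the Vitali covering lemma, there is a set $J$ of indices whose intervals are pairwise disjoint and such that $L(t)\le6\sum_{k\in J}R_{k+1}$. The balls $B(V_k,R_{k+1}-1)$, $k\in J$, are disjoint, because $d(x,\cdot)$ maps them into disjoint intervals. By \eqref{eq:balls},
\[
\sum_{k\in J}\vol(R_{k+1}-1)\le|W(t)| .
\]

Suppose first that $h=0$. Since $\vol(r-1)\ge r$, we get $L(t)\le6|W(t)|$. The result follows because $|W(t)|$ is geometric and $\vol$ is subexponential.

Suppose now that $h>0$. For each $\eps>0$, there is $C_\eps$ with $r\le\eps\vol(r-1)+C_\eps$ for all $r\ge1$. Therefore
\[
\vol(L(t))^q\le\Delta^{qL(t)}\le\Delta^{6q\eps|W(t)|}\,\Delta^{6qC_\eps\kappa(t)} .
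\]
For small $\eps$, both factors are square integrable, since $|W(t)|$ is geometric and $\kappa(t)$ is Poisson.
\end{proof}

\begin{proof}[Proof of Item 1]
Changing $\tau_v$ within $(0,t]$ does not affect the parent of any vertex that arrives after $t$. So it does not affect the set $\{x:p_t(x)=v\}$, and this set equals $D(v)$ when $\tau_v=t$. Consequently,
\begin{equation}\label{eq:palm}
\P(x\in D(v)\mid\tau_v=t)=t^{-1}\,\P(p_t(x)=v)\le t^{-1}\,\P\bigl(L(t)=d(x,v)\bigr).
\end{equation}
The law of $L(t)$ does not depend on the starting point. Since $|D(v)|^q\le\sum_{x\in D(v)}\vol(d(x,v))^q$, we obtain
\[
\E[\,|D(v)|^q\mid\tau_v=t]\le t^{-1}\sum_{j\ge0}|S(v,j)|\,\vol(j)^q\,\P(L(t)=j)\le t^{-1}\,\E[\vol(L(t))^{q+1}]<\infty .
\]
Times decrease strictly along ancestral paths, so each component is an infinite tree. It is one-ended because all the sets $D(v)$ are finite. If $G$ is unimodular, then $\sum_x\P(p_t(x)=v)=\sum_w\P(p_t(v)=w)=1$, and the equality in \eqref{eq:palm} gives the mean $1/t$.
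\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}, Item 2}

We apply to the partitions $C_t(x):=\{y:p_t(y)=p_t(x)\}$ two standard tools from invariant percolation. The first is the construction of an invariant mean, as in \cite{BLPS}. The second is the mass transport behind Schramm's lemma (see \cite{Kozma,Hutchcroft}).

\begin{proof}[Proof of Item 2]
Suppose that the event $F$ that $\G$ has finitely many components has positive probability. On $F$, let $B_x$ be the smallest ball centered at $x$ that meets every component, and let $\nu_t^x$ be the uniform measure on the set $p_t(B_x)$. For any $x,y$, each vertex of $B_x$ shares its component with a vertex of $B_y$, and conversely. Hence $\nu_t^x=\nu_t^y$ for all small $t$. The probability measures $m_t^x:=\E[\nu_t^x\mid F]$ thus satisfy $\|m_t^x-m_t^y\|_1\to0$ as $t\to0$. Moreover, $\gamma m_t^o=m_t^{\gamma o}$ for $\gamma\in\Aut(G)$. Any weak-$*$ cluster point of $m_t^o$ in $\ell^\infty(X)^*$ is then an invariant finitely additive probability measure. So $\Aut(G)$ is amenable, which proves the first claim.

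Now let $G$ be unimodular, and let $P$ be the transition operator of the simple random walk, whose norm on $\ell^2(X)$ is $\rho$. The cells $C_t(x)\subset D(p_t(x))$ are finite by Item 1. Send from $x$ to $y$ the mass $P^n(x,C_t(y))^2/|C_t(y)|$. The mass received by $o$ is
\[
\|P^n\mathbf 1_{C_t(o)}\|_2^2\,/\,|C_t(o)|\le\rho^{2n}.
\]
The mass sent by $o$ is $\sum_CP^n(o,C)^2$, where $C$ ranges over the cells. By the Cauchy--Schwarz inequality, this is at least the inverse of the number of cells meeting $B(o,n)$. That number decreases to $N(B(o,n))$ as $t\to0$. The mass-transport principle therefore gives
\[
\E\bigl[1/N(B(o,n))\bigr]\le\rho^{2n}.
\]
Markov's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}, Item 3}

We first check the sufficient conditions announced in the introduction.

\begin{lemma}\label{lem:suff}
A graph satisfying \eqref{eq:growth} is spreading. The strong product of a spreading graph $G$ with any transitive graph $H$ is spreading.
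\end{lemma}

\begin{proof}
Under \eqref{eq:growth}, the function $a(r):=\vol(r)/(C2^\theta r^\theta)$ satisfies $a(2r)\ge a(r)^2$. Since $\vol(r)\ge r$, it exceeds $1$ for large $r$, and so $h>0$. It follows that $\vol(2r)\ge2e^{hr/2}\vol(r)$ for large $r$. Every vertex of $B(o,2r)$ can be reached in two jumps of length at most $r$, so it equals $Y_r$ with probability at least $\vol(r)^{-2}$. If $|A|\le e^{hr/2}\vol(r)$, we get
\[
\P(Y_r\notin A)\ge\frac{\vol(2r)}{2\vol(r)^2}\ge\frac{r^{-\theta}}{2C}.
\]

In a strong product, balls are products of balls, so the two coordinates of $Y_r$ are independent. Let $|A|\le\frac12e^{\alpha r}\vol_G(r)\vol_H(r)$. The fiber of $A$ has more than $\vol_H(r)/2$ points above at most $e^{\alpha r}\vol_G(r)$ vertices of $G$. The first coordinate avoids these vertices with probability at least $cr^{-\theta}$. The second coordinate takes any given value with probability at most $1/\vol_H(r)$, so it then avoids the fiber with probability at least $1/2$.
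\end{proof}

At step $n$, an ancestral path has examined about $e^n$ vertices. The key estimate is that its position is spread over an exponentially larger set.

\begin{prop}\label{prop:flat}
If $G$ is spreading, there are $\beta,C>0$ such that, for all $n\ge1$,
\[
\P(V_n\in A)\le Cn^{-2}\qquad\text{whenever }|A|\le e^{(1+\beta)n}.
\]
\end{prop}

We shall show that, in order to end in $A$, the path must remain in sets of comparable size during its last $n^{1-\eps}$ steps. Condition \eqref{eq:spread} gives it many opportunities to leave these sets.

\begin{proof}
Let $\alpha,\theta$ be as in \eqref{eq:spread}. Choose $\eps>0$ with $2\theta+3\eps<1$, and $\beta\in(0,1/4)$ with $3\beta<\alpha/(2h)$. We may take $n$ large. Let $J$ be the set of integers in $[n-n^{1-\eps},n]$, and let $\F_k^*:=\F_k\vee\sigma(T_j:j\ge0)$. By Lemma~\ref{lem:step}(i), the sequence $(U_j)_{j>k}$ is independent of $\F_k\vee\sigma(V_{k+1},W_{k+1})$. So parts (iii) and (iv) of that lemma remain true conditionally on $\F_k^*$.

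\medskip\noindent\emph{Step 1: typical events.}
Call an even index $k$ \emph{favorable} if
\[
k,k+2\in J,\qquad U_k\le n^{-\theta-2\eps},\qquad U_{k+1}\ge1/2 .
\]
Let $\Omega_1$ be the event that $|\log T_k+n|\le\beta n$ for all $k\in J$ and that there are at least $n^{1-\theta-3\eps}/10$ favorable indices. It depends only on $(T_j)$. The number of favorable indices is binomial, with mean equivalent to $n^{1-\theta-3\eps}/4$. Let $\Omega_2$ be the event that $Z_k\le n^\eps$ for all $1\le k\le n$. By \eqref{eq:LD}, Chernoff's bound and Lemma~\ref{lem:Z},
\[
\P(\Omega_1^c)+\P(\Omega_2^c)=O(n^{-2}).
\]

\medskip\noindent\emph{Step 2: the positions from which $A$ can be reached.}
Let $\bar r_k$ be the largest integer with $\vol(\bar r_k)\le\Delta n^\eps/T_k$. On $\Omega_2$, we have $R_{k+1}\le\bar r_k$ for $k<n$, since \eqref{eq:balls} gives $\vol(R_{k+1})\le\Delta|W_{k+1}|=\Delta Z_{k+1}/T_k$. For $k\in J$, define
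\[
Q_k(u,w):=T_k\mathbf 1_{\{d(u,w)\le\bar r_k\}},\qquad f_k:=Q_k\cdots Q_{n-1}\mathbf 1_A,\qquad A_k:=\{u:f_k(u)>n^{-3}\},
\]
with $f_n=\mathbf 1_A$. These objects depend only on $(T_j)$. The column sums of $Q_k$ are at most $\Delta n^\eps$, so
\begin{equation}\label{eq:Ak}
|A_k|\le n^3(\Delta n^\eps)^{n^{1-\eps}}|A|\le e^{(1+2\beta)n}.
\end{equation}
Iterating Lemma~\ref{lem:step}(iii), we find
\[
\P\bigl(V_n\in A,\ R_{j+1}\le\bar r_j\text{ for }k\le j<n\mid\F_k^*\bigr)\le f_k(V_k).
\]
Summing over $k\in J$ yields
\begin{equation}\label{eq:leave}
\P\bigl(\Omega_2,\ V_n\in A,\ V_k\notin A_k\text{ for some }k\in J\bigr)\le2n^{-2}.
\end{equation}

\medskip\noindent\emph{Step 3: leaving these positions.}
We claim that there is $c_1>0$ such that, if $\Omega_1$ holds, $k$ is favorable and $Z_k\le n^\eps$, then
\begin{equation}\label{eq:exit}
\P(V_{k+2}\notin A_{k+2}\mid\F_k^*)\ge c_1n^{-\theta}.
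\end{equation}
Let $r$ be the largest integer with $\vol(r)\le1/T_k$. Then $T_k\vol(r)\ge1/\Delta$, so
\[
e^{(1-\beta)n}/\Delta\le\vol(r)\le e^{(1+\beta)n}\qquad\text{and}\qquad n/(2h)\le r\le2n/h .
\]
Because $k$ is favorable,
\begin{equation}\label{eq:smallW}
|W_k|=Z_kU_k/T_k\le\Delta n^{-\theta-\eps}\,\vol(r).
\end{equation}
Let $A':=A_{k+2}\cup W_k\cup B(V_k,r)$. By \eqref{eq:Ak} and the choice of $\beta$, we have $|A'|\le3e^{(1+2\beta)n}\le e^{\alpha r}\vol(r)$. By \eqref{eq:spread} and transitivity, there are at least $cr^{-\theta}\vol(r)^2$ pairs $(z,w)$ with
\[
z\in B(V_k,r),\qquad w\in B(z,r)\setminus A'.
\]
At most $|W_k|\vol(r)$ of them have $z\in W_k$. By \eqref{eq:smallW}, there remain at least $c_2n^{-\theta}\vol(r)^2$ pairs with $z\notin W_k$, for some $c_2>0$.

Fix such a pair, and note that $(1-T_{k+1})^{\vol(r)}\ge(1-T_k)^{\vol(r)}\ge1/4$. By Lemma~\ref{lem:step}(iv), $V_{k+1}=z$ with conditional probability at least $T_k/4$. On that event, $W_{k+1}\subset W_k\cup B(V_k,r)$ does not contain $w$. So $V_{k+2}=w$ with conditional probability at least $T_{k+1}/4\ge T_k/8$. Summing over the pairs gives \eqref{eq:exit}, with $c_1=c_2/(32\Delta^2)$.

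\medskip\noindent\emph{Conclusion.}
Favorable indices are at distance at least $2$ from each other. Conditioning on $(T_j)$ and applying \eqref{eq:exit} to each of them in turn, we obtain
\[
\P\bigl(\Omega_1,\ \Omega_2,\ V_k\in A_k\text{ for all }k\in J\bigr)\le\exp\bigl(-c_1n^{1-2\theta-3\eps}/10\bigr).
\]
Together with Step 1 and \eqref{eq:leave}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Item 3]
Consider the independent processes of Lemma~\ref{lem:indep}, and let $t_k:=e^{-(1+\beta/2)k}$. Since $W(t_k)$ is independent of $V'_k$, Proposition~\ref{prop:flat} gives, for $k\ge1$,
\[
\P\bigl(V'_k\in W(T'_k)\bigr)\le\P(T'_k<t_k)+\P\bigl(|W(t_k)|>e^{(1+\beta)k}\bigr)+Ck^{-2}.
\]
The right-hand side does not depend on $x,y$. It is summable, by \eqref{eq:LD} and because $|W(t_k)|$ is geometric. For fixed $k$, the event $V'_k\in W(T'_k)$ implies
\[
d(x,y)\le d(y,V'_k)+\max_{w\in W(T'_k)}d(x,w).
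\]
The right-hand side here is a finite random variable whose law does not depend on $x,y$. So each term in Lemma~\ref{lem:indep} tends to $0$ as $d(x,y)\to\infty$, and dominated convergence gives $\P(x\leftrightarrow y)\to0$.

For any $M$, we can therefore find $M$ vertices that lie in distinct components with probability arbitrarily close to one. Thus $\G$ a.s.\ has infinitely many components. The last assertion of Item 3 follows from Lemma~\ref{lem:suff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}, Item 4}

\begin{proof}[Proof of Item 4]
By the theorems of Gromov and Trofimov, a transitive graph of polynomial growth satisfies $cr^m\le\vol(r)\le Cr^m$ for some integer $m\ge1$ and all $r\ge1$ (see \cite[Theorem 5.11]{Woess}). By \eqref{eq:balls}, we then have $R_k\le C_1|W_k|^{1/m}$.

An integer $j\ge2$ is one of $|W_1|,\dots,|W_{\kappa(t)}|$ if and only if $\min_{i<j}\zeta_i$ exceeds both $t$ and $\zeta_j$. This has probability $(1-t)^{j-1}\bigl(t+(1-t)/j\bigr)$. Hence
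\[
\E[L(t)]\le C_1\sum_{j\ge2}j^{1/m}(1-t)^{j-1}(t+1/j)\le C_2\,t^{-1/m}.
\]
As $d(p_t(x),p_t(y))\le d(x,y)+L(t)+L'(t)$, the variables $t\,\vol\bigl(d(p_t(x),p_t(y))\bigr)$ are tight as $t\to0$. By Lemma~\ref{lem:separate}, $x\leftrightarrow y$ almost surely.
\end{proof}

\begin{remark}\label{rem:ultra}
Exponential growth is not sufficient for homogeneous metric spaces that are not graphs. On $\bigoplus_{i\ge1}\Z/2\Z$, take $d(x,y)=\max\{i:x_i\ne y_i\}$ for $x\neq y$, so that $\vol(r)=2^r$. The ultrametric inequality and \eqref{eq:balls} give $\vol(L(t))\le2|W(t)|$, and the same tightness follows. The proof of Lemma~\ref{lem:separate} applies unchanged, so $\G$ is a.s.\ connected.
\end{remark}

\section{Study of $\G$ in hyperbolic spaces}\label{s:hyp}

From now on, $X$ is as in Theorem~\ref{thm:hyp}. In both settings, $\log\vol(r)=hr+o(r)$ with $h>0$. We use two elementary inequalities. The triangle inequality gives, for all points $v,v',w,z$,
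\begin{equation}\label{eq:incr}
(z|v')_w-(z|v)_w\le(z|v')_v\le d(v,v').
\end{equation}
An induction based on \eqref{eq:hyp} gives, for all points $x,y_0,\dots,y_n$,
\begin{equation}\label{eq:chain}
(y_0|y_n)_x\ge\min_{1\le i\le n}\bigl((y_{i-1}|y_i)_x-i\delta\bigr).
\end{equation}

\subsection{A single jump}

The next lemma says that a jump moves almost directly away from any point chosen in advance.

\begin{lemma}\label{lem:jump}
For each $\eps>0$, there are $C,c>0$, depending only on $\eps$ and $X$, such that each of the following events has probability at most $Ce^{-ck}$:
\begin{enumerate}
\item[(a)] $|R_{k+1}-k/h|>\eps k$;
\item[(b)] $(z|V_{k+1})_{V_k}>\eps k$, where $z$ is any deterministic point;
\item[(c)] $(z|V_{k+1})_{V_k}>\eps k$ and $V_{k+1}\ne z$, where $z=p_{T_k}(y)$ and $y$ is any other starting point.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eps<1/h$ and, by \eqref{eq:LD}, that $|\log T_k+k|\le h\eps k/4$.

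For (a), Lemma~\ref{lem:step}(iii) bounds the conditional probability that $R_{k+1}<(1/h-\eps)k$ by $T_k\vol((1/h-\eps)k)$, which is exponentially small. If $R_{k+1}>(1/h+\eps)k$, then \eqref{eq:balls} gives $Z_{k+1}\ge e^{3h\eps k/4+o(k)}$. This has exponentially small probability by Lemma~\ref{lem:Z}.

For (b) and (c), let $r:=(1/h+\eps/4)k$ and $u:=\lfloor\eps k\rfloor$. By (a), it suffices to bound the probability that $V_{k+1}$ belongs to
\[
A:=\{v\in B(V_k,r):(z|v)_{V_k}>\eps k\}.
\]
If $A$ is not empty, then $d(V_k,z)\ge u$. Let $w$ be the point at distance $u$ from $V_k$ on a geodesic to $z$, so that $(w|z)_{V_k}=u$. For $v\in A$, \eqref{eq:hyp} gives $(w|v)_{V_k}\ge u-\delta$, and hence $d(w,v)\le r-u+2\delta$. Therefore
\[
T_k|A|\le T_k\,\vol(r-u+2\delta)\le e^{-h\eps k/2+o(k)} .
\]
Part (b) now follows from Lemma~\ref{lem:step}(iii).

For (c), condition on $\F_k$ and on the process of $y$ stopped at $z$. Apart from $z$, no examined vertex arrived before $T_k$, and the unexamined region has its original law. So the conditional probability that $V_{k+1}\in A\setminus\{z\}$ is again at most $T_k|A|$.
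\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}, Items 2 and 3}

\begin{proof}[Proof of Item 2]
On graphs, this is Item 1 of Theorem~\ref{thm:graphs}. In $\Hy^m$, add points at $x$ and $v$ with independent uniform times, and let $\varphi(x,v)$ be the probability that $p_t(x)=v$. This is a function of $d(x,v)$, so $\int\varphi(x,v)\,dx=\int\varphi(x,v)\,dv$. By the Mecke formula, the second integral is $\P(\tau_x>t)=1-t$. By the same formula and the argument for \eqref{eq:palm}, the first is $t\,\E[\sharp D(v)-1\mid\tau_v=t]$, where $\sharp$ denotes cardinality. So the mean number of descendants is $1/t$, and all components are one-ended.
\end{proof}

\begin{proof}[Proof of Item 3]
By Lemma~\ref{lem:jump} and the Borel--Cantelli lemma, almost surely $R_k\sim k/h$ and $(x|V_{k+1})_{V_k}=o(k)$. Since
\[
d(x,V_{k+1})=d(x,V_k)+R_{k+1}-2(x|V_{k+1})_{V_k},
\]
we get $d(x,V_k)\sim k^2/(2h)$. It follows that
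\begin{equation}\label{eq:g}
g_k:=\inf_{i\ge k}\bigl(d(x,V_i)-R_{i+1}-(i+1)\delta\bigr)\sim\frac{k^2}{2h}\qquad\text{a.s.}
\end{equation}
For $w\in B(V_i,R_{i+1})$, we have $(V_i|w)_x\ge d(x,V_i)-R_{i+1}$. Applying \eqref{eq:chain} to the points $V_k,\dots,V_j,w$ yields
\begin{equation}\label{eq:cauchy}
(V_k|w)_x\ge g_k\qquad\text{for all }j\ge k\text{ and }w\in B(V_j,R_{j+1}).
\end{equation}
In particular, $(V_k|V_j)_x\ge g_k$ for $j\ge k$, so $\Gamma(x)$ converges to a point of $\partial X$. Paths in the same component coalesce, and so they have the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}, Item 5}

\begin{proof}[Proof of Item 5]
Fix $x$ and $y$, and work on the event that their paths do not coalesce. We follow $\psi(t):=(p_t(x)|p_t(y))_o$ as $t$ decreases. Almost surely, the two paths never jump at the same time.

When $t$ passes below $T_k$, the point $p_t(x)$ jumps from $V_k$ to $V_{k+1}$, while $p_t(y)$ stays at $z=p_{T_k}(y)\ne V_{k+1}$. By \eqref{eq:incr}, $\psi$ increases by at most $(z|V_{k+1})_{V_k}$. This is a.s.\ $o(k)$, by Lemma~\ref{lem:jump}(c) and the Borel--Cantelli lemma. The same holds for the jumps of the other path. Each path makes $n+o(n)$ jumps before $t$ reaches $e^{-n}$, so
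\[
\psi(e^{-n})=o(n^2).
\]

Suppose that the two paths have the same limit, so that $(V_j|V'_j)_o\to\infty$. Apply \eqref{eq:chain} to the points $p_t(x),V_j,V'_j,p_t(y)$, use \eqref{eq:cauchy}, and let $j\to\infty$. This gives
\[
\psi(t)\ge\min\bigl\{g_{\kappa(t)}-d(o,x),\ g'_{\kappa'(t)}-d(o,y)\bigr\}-3\delta .
\]
At $t=e^{-n}$, the right-hand side is equivalent to $n^2/(2h)$ by \eqref{eq:g}, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}, Items 1 and 4}

In \cite[Section 3.2]{BS}, independent components are obtained from explorations confined to disjoint subtrees. We replace these subtrees by the cones
\[
K(x):=\{w:(o|w)_x\le M\}=\{w:(x|w)_o\ge d(o,x)-M\}.
\]
Let $E_x$ be the event that, for the process started at $x$, we have $R_1\le M$ and $B(V_j,R_{j+1})\subset K(x)$ for all $j\ge0$. This event depends only on the randomness inside $K(x)$: the exploration can be stopped as soon as it needs a ball that is not contained in the cone.

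\begin{prop}\label{prop:cone}
There is an integer $M$ such that $\P(E_x)\ge1/2$ for all $x$.
\end{prop}

\begin{proof}
Write $\Lambda_k:=R_1+\dots+R_k$. By Lemma~\ref{lem:jump}(b), there is $k_0$, not depending on $x$, such that with probability at least $0.9$ we have $(o|V_{i+1})_{V_i}\le i/(4h)$ for all $i\ge k_0$. On this event, summing \eqref{eq:incr} along the path gives
\[
(o|V_k)_x\le\Lambda_{k_0}+k^2/(8h)\qquad\text{for all }k.
\]
The joint law of $(\Lambda_k,g_k)_k$ does not depend on $x$. By \eqref{eq:g}, we can fix $k\ge k_0$, and then $M$, such that each of the events
\[
\Lambda_{k_0}+k^2/(8h)+\delta<g_k\qquad\text{and}\qquad\Lambda_k+\delta\le M
\]
has probability at least $0.9$.

Assume that all three events occur, and let $w\in B(V_j,R_{j+1})$. If $j<k$, then $(o|w)_x\le d(x,w)\le\Lambda_k\le M$. If $j\ge k$, then $(V_k|w)_x>(o|V_k)_x+\delta$ by \eqref{eq:cauchy}. The inequality
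\[
(o|V_k)_x\ge\min\{(o|w)_x,(V_k|w)_x\}-\delta
\]
then forces $(o|w)_x\le(o|V_k)_x+\delta\le\Lambda_k+\delta\le M$. So $E_x$ occurs.
\end{proof}

\begin{proof}[Proof of Item 1]
Let $x,x'\in S(o,n)$. If $K(x)$ meets $K(x')$, then \eqref{eq:hyp} gives $(x|x')_o\ge n-M-\delta$, that is, $d(x,x')\le\ell:=2(M+\delta)$. Let $\Sigma_n$ be a maximal subset of $S(o,n)$ whose points are at mutual distances greater than $\ell$. The cones $K(x)$, $x\in\Sigma_n$, are disjoint. So the events $E_x$, $x\in\Sigma_n$, are independent, and those that occur give distinct components.

On a graph, $|\Sigma_n|\ge|S(o,n)|/\vol(\ell)$. The sequence $|S(o,n)|$ is submultiplicative with growth rate $h$, so $|S(o,n)|\ge e^{hn}$. In $\Hy^m$, the balls of radius $\ell+1$ centered on $\Sigma_n$ cover $B(o,n)\setminus B(o,n-1)$, so $|\Sigma_n|\ge c\,\vol(n)$. In both cases, $|\Sigma_n|$ grows exponentially. By Proposition~\ref{prop:cone}, Hoeffding's inequality and the Borel--Cantelli lemma, a.s.\ at least $|\Sigma_n|/4$ of the events $E_x$ occur for all large $n$.

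On a graph, the corresponding components meet $S(o,n)$. In $\Hy^m$, they meet $B(o,n+M)$ because $R_1\le M$, and $\vol(n+M)/\vol(n)$ is bounded for $n\ge1$. Item 1 follows.
\end{proof}

\begin{proof}[Proof of Item 4]
Fix $\xi\in\partial X$ and a sequence $x_n\to\xi$. By Proposition~\ref{prop:cone}, infinitely many of the events $E_{x_n}$ occur with probability at least $1/2$. The cone $K(x_n)$ is at distance at least $d(o,x_n)-M$ from $o$. So this is a tail event, and it has probability one.

On $E_{x_n}$, every vertex $w$ of $\Gamma(x_n)$ satisfies $(x_n|w)_o\ge d(o,x_n)-M$. Along the indices for which $E_{x_n}$ occurs, the directions of these paths therefore converge to $\xi$. We conclude by letting $\xi$ range over a countable dense subset of $\partial X$.
\end{proof}

\end{document}
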